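\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof of the sharp $L_p$--$L_1$ inequalities]
{A short proof of the sharp $L_p$--$L_1$ inequalities
for centred log-concave random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Melbourne, Roysdon, Tang and Tkocz found the sharp reverse H\"older
inequalities between the $L_p$ and $L_1$ norms of a centred log-concave random
variable for all $p>-1$. The extremiser switches from the symmetric to the
one-sided exponential law at $p_0=2.9414\ldots$ We give a short, self-contained
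proof. It treats all exponents together, uses no numerical estimates, and needs
no separate analysis at $p_0$. It assumes only that the two tails are
log-concave, and it identifies the cases of equality.
\end{abstract}

\maketitle

\section{Introduction}

Write $\|X\|_p=(\E|X|^p)^{1/p}$. Expressions at $p=0$ are understood as limits.
Throughout, $\xi$ and $\xi'$ are independent exponential random variables with
mean $1$.

A random variable $X$ with a continuous distribution function is
\emph{bi-log-concave} if both $x\mapsto\PP(X>x)$ and $x\mapsto\PP(X<x)$ are
log-concave on $\R$. It is classical that every random variable with a
log-concave density has this property. The converse fails, since bi-log-concave
laws can be multimodal. See \cite{DKW} for both facts.

\begin{theorem}\label{thm}
Let $X$ have mean $0$ and be log-concave or, more generally, bi-log-concave.
Then
\begin{align}
\|X\|_p&\ge \Gamma(p+1)^{1/p}\,\|X\|_1, && -1<p\le 1,\label{low}\\
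\|X\|_p&\le \max\Big\{\Gamma(p+1)^{1/p},\ \frac e2\|\xi-1\|_p\Big\}\,\|X\|_1,
&& p\ge1.\label{high}
\end{align}
The two terms of the maximum agree at exactly one point $p_0$ of $(1,\infty)$.
The first is larger for $1<p<p_0$ and the second for $p>p_0$. Equality is
attained by $\xi'-\xi$ for $p\le p_0$ and by $\xi-1$ for $p\ge p_0$. For
$p\neq0,1$ these are the only extremal laws, up to dilation and reflection.
\end{theorem}

Numerically $p_0=2.9414\ldots$ \cite{MRTT}; we never use this value. Combining
\eqref{low} and \eqref{high} gives the sharp inequality
\[
\|X\|_p\ge\frac{\Gamma(p+1)^{1/p}}{\Gamma(q+1)^{1/q}}\,\|X\|_q,
\qquad -1<p\le1\le q\le p_0 .
\]
As explained in \cite{MRTT}, the case $q=2$, $p\downarrow-1$ contains Webb's
bound \cite{Webb} on central sections of the regular simplex.

\subsection*{Previous work}
For log-concave $X$, the sharp inequalities \eqref{low} and \eqref{high},
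with their phase transition, are the main result of Melbourne, Roysdon, Tang and
Tkocz \cite[Theorem~2]{MRTT}. The symmetric case goes back to Barlow, Marshall
and Proschan \cite{BMP}. Eitan \cite[Section~3]{Eitan} had shown that, for
$1<p<q$, the ratio $\|X\|_q/\|X\|_p$ is maximised over centred log-concave laws
within a one-parameter family of two-sided exponentials.

The proof in \cite{MRTT} is the only one I know of. It first reduces the problem
to that same family $(X_t)_{0\le t\le1}$. Most of the work lies in optimising
over $t$, which uses:
\begin{itemize}
\item a proof that the density of $|X_t|/\E|X_t|$ crosses each of the two
endpoint densities exactly three times;
\item interpolation of power functions, through generalised Vandermonde
determinants;
\item separate studies of the second, third and fourth moments;
\item separate arguments for $p\le1$, $1\le p\le p_0$ and $p\ge p_0$, the last
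two resting on the case $p=p_0$;
\item at $p=p_0$, a further split at $t=1/5$, with numerical estimates on each
side.
\end{itemize}

\subsection*{What is new}
We replace all five items by one argument (Section~\ref{sec:family}). For every
$p$, the normalised moment of $X_t$ first decreases and then increases in $t$,
so it is largest at an endpoint. To prove this we differentiate twice, and the
sign of the result is settled by Chebyshev's association inequality. The number
$p_0$ appears only afterwards, when we compare two explicit constants.

The reduction (Section~\ref{sec:red}) keeps the idea of \cite{MRTT} of matching
$\PP(X>0)$ and $\E|X|$. We compare tails instead of densities, in the manner of
\cite{BMP,KN}, so there is one crossing on each half-line instead of two. This
also gives the extension to bi-log-concave laws. No result of \cite{MRTT} or
\cite{Eitan} is used.

\subsection*{Notation}
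For $0\le t\le1$ put
\[
W=1+t(\xi-1),\qquad X_t=\xi'-W,\qquad
\lambda=\frac t{1+t},\qquad \alpha=\frac{e^{t-1}}{1+t}.
\]
Thus $\E X_t=0$, $X_0=\xi'-1$ and $X_1=\xi'-\xi$. By the lack of memory of the
exponential law, $\xi'-t\xi$ is a mixture of $\xi$ and $-t\xi$ with weights
$1-\lambda$ and $\lambda$. Hence
\begin{equation}\label{tails}
\PP(X_t>x)=\alpha e^{-x}\quad(x\ge t-1),\qquad
\PP(-X_t>x)=\lambda\,\PP(W>x)\quad(x\ge 1-t).
\end{equation}
In particular $\PP(X_t>0)=\E(X_t)_+=\frac12\E|X_t|=\alpha$, and $|X_1|$ has the
law of $\xi$. Since $\alpha'(t)=\lambda\alpha$, the function $\alpha$ increases
from $1/e$ to $1/2$.

In Sections \ref{sec:red} and \ref{sec:family} we fix $p>-1$, $p\ne0,1$, and
maximise
\[
\Phi(X)=\frac{\E|X|^p}{p(p-1)\,\big(\frac12\E|X|\big)^p}.
\]
This functional is invariant under dilation and reflection. The factor $p(p-1)$
makes both \eqref{low} and \eqref{high} upper bounds on $\Phi$.

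\section{Reduction to one parameter}\label{sec:red}

\begin{proposition}\label{prop:red}
If $X$ is bi-log-concave with mean $0$, then $\Phi(X)\le\Phi(X_t)$ for some
$t\in[0,1]$, with equality only if $X$ has the law of a multiple of $X_t$.
\end{proposition}

\begin{proof}
Let $S(x)=\PP(X>x)$. Replacing $X$ by $-X$ if necessary, assume $S(0)\le1/2$.
Since $S(X)$ is uniform on $(0,1)$, Jensen's inequality gives the classical
bound $\log S(0)\ge\E\log S(X)=-1$. So we can choose $t$ with $\alpha=S(0)$, and
then rescale $X$ so that $\E X_+=\E X_-=\alpha$. The functions
\[
\Delta_\pm(x)=\PP(\pm X>x)-\PP(\pm X_t>x)
\]
then satisfy $\Delta_\pm(0)=0$, $\int_0^\infty\Delta_\pm=0$ and
$\Delta_-(x)=-\Delta_+(-x)$. Therefore each of the sets
$I_\pm=\{x\ge0:\Delta_\pm(x)\ge0\}$ contains $0$ and a positive point. We claim
that both are intervals.

On $[t-1,\infty)$, the function $\Delta_+$ has the sign of the concave function
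$L(x)=x+\log(S(x)/\alpha)$, so $I_+$ is an interval. As $L(0)=0$ and $L\ge0$ at
a positive point, concavity also gives $L\le0$ on $[t-1,0]$. This says that
$[0,1-t]\subset I_-$. On $[1-t,\infty)$, the function $\PP(-X>x)$ is
log-concave and $\PP(-X_t>x)$ is exponential (or zero, if $t=0$). So
$I_-\cap[1-t,\infty)$ is an interval, and hence so is $I_-$.

Thus there are $c_\pm\in(0,\infty)$ with $\Delta_\pm\ge0$ on $(0,c_\pm)$ and
$\Delta_\pm\le0$ on $(c_\pm,\infty)$. (If $I_\pm$ is unbounded, then
$\Delta_\pm$ vanishes on it and any $c_\pm$ will do.) By log-concavity the tails
are Lipschitz near $0$ and decay exponentially. So $\Delta_\pm(x)=O(x)$ at $0$,
and integration by parts produces no boundary terms. Using
$\int_0^\infty\Delta_\pm=0$, we get
\[
\frac{\E|X|^p-\E|X_t|^p}{p(p-1)}
=\sum_\pm\int_0^\infty\frac{x^{p-1}-c_\pm^{p-1}}{p-1}\,\Delta_\pm(x)\dd x\le0,
\]
because $x^{p-1}/(p-1)$ is strictly increasing. Equality forces $\Delta_\pm=0$.
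\end{proof}

\section{The maximum is at an endpoint}\label{sec:family}

\begin{proposition}\label{prop:family}
There is $\sigma\in[0,1]$ such that $\varphi(t)=\Phi(X_t)$ is strictly
decreasing on $[0,\sigma]$ and strictly increasing on $[\sigma,1]$. If $p\le2$,
then $\sigma=0$.
\end{proposition}

For $0<t<1$ let
\[
A=\E[\xi W^{p-2}],\qquad B=\E[\xi^2W^{p-2}],\qquad N=B/A.
\]
Since $W\ge1-t>0$, such expectations can be differentiated in $t$ under the
integral sign. The only estimate we need is the following lemma. It uses
Chebyshev's association inequality: two nondecreasing functions of the same
random variable have nonnegative covariance.

\begin{lemma}\label{lem}
If $0<t<1$ and $N(t)\le1+3t$, then $N'(t)\le4/3$.
\end{lemma}

\begin{proof}
For $x>0$ put $w=1-t+tx$, $\omega=xw^{p-2}e^{-x}$ and $\eta=(p-2)t/w$. Let
$\av\cdot$ denote the average over $x>0$ with weight $\omega$, so that
$N=\av x$. We have
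\[
\partial_t\log\omega=\frac{p-2}t-\frac\eta{t^2},\qquad
\partial_x\log\omega=\frac1x+\eta-1 .
\]
As $N'$ is the covariance of $x$ and $\partial_t\log\omega$, the first formula
gives
\[
t^2N'=N\av\eta-\av{x\eta}.
\]
If $p\le2$, then $\eta$ is nondecreasing in $x$, so $N'\le0$.

Let $p>2$. The integrals of $\partial_x\omega$ and $\partial_x(x\omega)$ over
$(0,\infty)$ vanish, so the second formula gives $\av{1/x}=1-\av\eta$ and
$\av{x\eta}=N-2$. In particular $N>2$. Since $1/x$ decreases and $x\eta$
increases,
\[
\av\eta\le\av{1/x}\av{x\eta}=(1-\av\eta)(N-2),
\qquad\text{that is,}\qquad \av\eta\le\frac{N-2}{N-1}.
\]
Therefore
\[
t^2N'\le \frac{N(N-2)}{N-1}-(N-2)=1-\frac1{N-1}\le1-\frac1{3t}\le\frac43t^2 .
\]
The last step is $4t^3-3t+1=(t+1)(2t-1)^2\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:family}]
Let
\[
M=\E|X_t|^p,\qquad V=\frac{\E[\,p\,\xi W^{p-1}-W^p\,]}{p-1},\qquad
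Q=\frac{V-M}{p\,\alpha}.
\]
We show that $\varphi'$ has the sign of $Q$, that $Q$ first increases and then
decreases, and that $Q(1)=0$. In Steps 1 and 2 we take $0<t<1$. Integration by
parts, with $(xe^{-x})'=(1-x)e^{-x}$, gives
\begin{equation}\label{parts}
\E[(\xi-1)W^r]=rt\,\E[\xi W^{r-1}],\qquad r\in\R.
\end{equation}

\emph{Step 1: the first derivative.} By \eqref{tails},
\begin{equation}\label{M}
\frac M\alpha=\int_{t-1}^\infty|x|^pe^{-x}\dd x+\frac\lambda\alpha\,\E W^p
=\int_{t-1}^\infty|x|^pe^{-x}\dd x+\int_{1-t}^\infty w^pe^{(1-w)/t-t}\dd w .
\end{equation}
Differentiate the right-hand side in $t$. The boundary terms
$\mp(1-t)^pe^{1-t}$ cancel, and the last integrand acquires the factor
$(w-1)/t^2-1$. So, by \eqref{parts},
\begin{equation}\label{M'}
\Big(\frac M\alpha\Big)'
=\frac\lambda\alpha\,\E\Big[\Big(\frac{\xi-1}t-1\Big)W^p\Big]
=(p-1)\frac{\lambda V}\alpha .
\end{equation}
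Since $p(p-1)\varphi=\alpha^{1-p}\cdot(M/\alpha)$ and $\alpha'=\lambda\alpha$,
it follows that
\begin{equation}\label{phi'}
\varphi'=\lambda\,\alpha^{1-p}\,Q .
\end{equation}

\emph{Step 2: the second derivative.} By \eqref{parts},
$\E[(\xi-1)W^{p-1}]=(p-1)tA$. Using $W=\xi-(1-t)(\xi-1)$ in the first line and
$\partial_tW=\xi-1$ in the second, we obtain
\begin{align*}
V&=\E[\xi W^{p-1}]+t(1-t)A=tB+(1-t^2)A,\\
V'/p&=\E[\xi(\xi-1)W^{p-2}]-tA=B-(1+t)A .
\end{align*}
From \eqref{M'} and $\alpha'=\lambda\alpha$ we get $\alpha Q'=V'/p-\lambda V$.
Hence
\[
(1+t)\,\alpha\,Q'=(1+t-t^2)B-(1+3t+t^2-t^3)A=(1+t-t^2)\,A\,(N-\rho),
\]
where
\[
\rho(t)=1+2t+\frac{t^3}{1+t-t^2}\le1+3t,\qquad
\rho'(t)=2+\frac{t^2(3+2t-t^2)}{(1+t-t^2)^2}\ge2 .
\]
By Lemma~\ref{lem}, the derivative of $N-\rho$ is at most $\frac43-2<0$ at every
zero of $N-\rho$. So $N-\rho$ has at most one zero in $(0,1)$, and there it
passes from positive to negative. Thus, for some $\tau\in[0,1]$, we have $Q'>0$
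on $(0,\tau)$ and $Q'<0$ on $(\tau,1)$.

\emph{Step 3: the endpoints.} As $W$ lies between $1$ and $\xi$, we have
$W^p\le1+\xi^p$ and $\xi W^{p-1}\le\xi+\xi^p$. By dominated convergence and the
first equality in \eqref{M}, which holds on all of $[0,1]$, the functions $M$,
$V$, $Q$ and $\varphi$ are continuous on $[0,1]$.

Now $V(1)=\E\xi^p=M(1)$, so $Q(1)=0$. Hence $Q$ is positive on $[\tau,1)$, and
it is strictly increasing on $[0,\tau]$. So there is $\sigma\in[0,1]$ with $Q<0$
on $(0,\sigma)$ and $Q>0$ on $(\sigma,1)$, and $\sigma=0$ if $Q(0)\ge0$. By
\eqref{phi'}, this proves the first assertion.

Finally $V(0)=1$, so $Q(0)=e\,(1-\|X_0\|_p^p)/p$. If $p\le2$, then
$\|X_0\|_p\le\|X_0\|_2=1$, and so $Q(0)\ge0$ for either sign of $p$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

For $p\ne0,1$, Propositions \ref{prop:red} and \ref{prop:family} give
\[
\Phi(X)\le\max\{\Phi(X_0),\Phi(X_1)\},
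\qquad\text{and}\qquad \Phi(X_0)<\Phi(X_1)\ \text{ if }p\le2 .
\]
They also show that equality holds exactly when $X$ has the law of a nonzero
multiple of whichever of $X_0,X_1$ attains the maximum. Since
\[
\frac{\|X_1\|_p}{\|X_1\|_1}=\Gamma(p+1)^{1/p},\qquad
\frac{\|X_0\|_p}{\|X_0\|_1}=\frac e2\|\xi-1\|_p,
\]
multiplying by $p(p-1)$ and raising to the power $1/p$ yields \eqref{low} and
\eqref{high}. For $p<1$, exactly one of these two operations reverses the
inequality. The case $p=1$ is trivial, and $p=0$ follows by taking a limit.

It remains to say which of the two constants in \eqref{high} is larger. As in
the appendix of \cite{MRTT}, we count sign changes. With $c=e/2>1$, let
\[
h(p)=c^{-p}\,\Gamma(p+1)-\E|\xi-1|^p=\int_0^\infty x^pk(x)\dd x,\qquad
k(x)=ce^{-cx}-\frac{e^{-x}+e^x\mathbf 1_{\{x<1\}}}{e}.
\]
The function $k$ decreases on $(0,1)$, and $e^xk(x)$ decreases on $(1,\infty)$.
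So $k$ changes sign at most three times. By Descartes' rule of signs for
integrals, $h$ has at most three zeros in $(-1,\infty)$. (To recall the proof:
if $k$ changes sign at $a$, then
$(a^{-p}h(p))'=a^{-p}\int_0^\infty x^p\log(x/a)k(x)\dd x$, and $\log(x/a)k(x)$
has one sign change fewer than $k$. Apply Rolle's theorem and induction.)

We have $h(0)=h(1)=0$, $h(2)=8/e^2-1>0$ and $h(4)=384/e^4-9<0$. So $h$ has
exactly one further zero $p_0$. It lies in $(2,4)$, and $h>0$ on $(1,p_0)$ while
$h<0$ on $(p_0,\infty)$. \qed

\end{document}
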